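\documentclass[a4paper,10pt,pra,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\micron}{\ensuremath{\mu{\rm m}}}
\newcommand{\sth}{\sigma_{th}}
\newcommand{\rr}{{\bf r}}

\begin{document}

\title{Exact Bounds on Critical Power and Photon Number for Inhomogeneously Pumped Photon Bose-Einstein Condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photons in a dye-filled microcavity condense at a pump power which depends on the size of the pump spot. Existing analytic treatments of this threshold neglect the action of the cavity light on the dye. We bound the threshold of the nonlinear, two-dimensional rate equations from both sides, for arbitrary dye spectrum, mirror loss and strength of reabsorption. In the thermodynamic limit of a well-thermalised cavity, the critical intensity falls by exactly a factor $1+b$ between spots much smaller and much larger than the thermal cloud, where $b$ is the ratio of cavity to non-cavity spontaneous emission. The bounds show that the finite size of the ground mode cannot account for the measured spot-size exponent of 1.5: with the published coupling strength the exponent is at least 1.89. For small $b$ we also obtain the critical photon number at every spot size. For small spots it is proportional to the spot area, and far below its equilibrium value.
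\end{abstract}

\maketitle

At equilibrium, the threshold for Bose-Einstein condensation (BEC) is a particle number, fixed by the trap and the temperature. A driven gas has a second threshold, the power needed to sustain that number. Neither threshold need be independent of where the particles are supplied.

Photons thermalised in a dye-filled microcavity~\cite{Klaers10a,Klaers10b} show this clearly. Marelic and Nyman~\cite{Marelic15} found that the critical pump power grows with the size $\sigma$ of the pump spot as $\sigma^{1.5\pm0.1}$, and inferred that the critical photon number drops faster than linearly for small spots. They offered no law for either quantity, and cautioned against extrapolating their fit.

The standard description is due to Keeling and Kirton~\cite{Keeling16}, who gave spatial resolution to their non-equilibrium model~\cite{Kirton13,Kirton15}. They simulated the threshold in one dimension, and argued that in two dimensions it scales as $\sigma^2$ until it saturates at the size of the ground mode. The measured exponent was discussed in connection with that saturation. The model has since been used for multimode condensation~\cite{Hesten18}, few-photon condensates~\cite{Walker18} and mode selection~\cite{Vlaho19,Vlaho21}. The analytic thresholds in Refs.~\cite{Keeling16,Vlaho19,Vlaho21} assume that the dye excitation is set by the pump alone. This omits the transport of excitation by emission and reabsorption, which is what redistributes the light in space. To our knowledge there is no controlled result for the threshold which includes that transport, and no formula for the critical photon number as a function of spot size.

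We give both here. We first enclose the critical power between explicit bounds, Eq.~(\ref{eq:main}), with no expansion in any parameter, and compare them with the measured exponent. We then find the exact small-spot and large-spot thresholds at any strength of reabsorption, Eq.~(\ref{eq:ends}). Finally we derive the critical photon number, Eq.~(\ref{eq:Nc}), for the case that little of the fluorescence enters the cavity. All results are analytic, and the numbers we quote are evaluations of our bounds.

Our model is the diagonal rate-equation model of Ref.~\cite{Keeling16}. The modes $m=(i,j)$ have intensity profiles $u_m(\rr)=\psi_i^2(x)\psi_j^2(y)$, where the $\psi_i$ are normalised eigenfunctions of an oscillator of length $\ell$ and angular frequency $\Omega$. With $\Theta=k_BT/\hbar\Omega$, the energy above cutoff in units of $k_BT$ is $\epsilon_m=(i+j)/\Theta$, and the thermal cloud size is $\sth=\ell\sqrt\Theta$. We keep one polarisation, and all modes below some finite energy. The occupations are $n_m$, the excited fraction of the dye is $f(\rr)$, and we write $f_m=\int u_mf\,d^2r$, and likewise for other functions of position. In the steady state
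\begin{align}
\kappa_mn_m&=E_mf_m(n_m+1)-A_m(1-f_m)n_m,\label{eq:mode}\\
p(1-f)&=f+\sum_mu_m\big[E_mf(n_m+1)\nonumber\\
&\hspace{6em}-A_m(1-f)n_m\big].\label{eq:dye}
\end{align}
The pump rate $p(\rr)$ and the emission and absorption coefficients $E_m,A_m>0$ have been divided by the non-cavity decay rate $\Gamma_\downarrow$. The mirror loss $\kappa_m>0$ has been divided by $\Gamma_\downarrow$ and by the areal density of molecules, so $\kappa_m/A_m$ compares loss with absorption. The Kennard-Stepanov relation is $A_m=z_ce^{\epsilon_m}E_m$. The ratio $z=f/(1-f)$ acts as a local fugacity, and $z_c$ is its value at equilibrium condensation.

The pump is bounded and continuous, and its power is proportional to $P=\int p\,d^2r$. Unless stated otherwise it is Gaussian, $p=IG$ with $G=e^{-r^2/2\sigma^2}$, so that $P=2\pi\sigma^2I$. The ratio of cavity to non-cavity spontaneous emission is
\begin{equation}
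b(\rr)=\sum_mu_m(\rr)E_m,\qquad b=\sup_\rr b(\rr).
\end{equation}
We parametrise the emission spectrum by $E_m=2\pi\ell^2w(\epsilon_m)/\Theta$. Mode sums will be estimated using Mehler's formula~\cite{DLMF}: for complex $|\omega|<1$, the kernel $K_\omega(x,x')=\sum_i\omega^i\psi_i(x)\psi_i(x')$ is
\begin{equation}
K_\omega=\frac{\exp\left[-\frac{(1+\omega^2)(x^2+x'^2)-4\omega xx'}{2\ell^2(1-\omega^2)}\right]}{\ell\sqrt{\pi(1-\omega^2)}}.
\label{eq:mehler}
\end{equation}
In particular, summing over all modes with $\lambda>0$,
\begin{equation}
\sum_me^{-\lambda\epsilon_m}u_m=\frac{\exp[-(r/\ell)^2\tanh(\lambda/2\Theta)]}{\pi\ell^2(1-e^{-2\lambda/\Theta})}.
\label{eq:sum}
\end{equation}

We say that a steady state is at threshold when its largest occupation equals a chosen number $\nu$. The usual choice is $\nu=\Theta$~\cite{Kirton15}. Our bounds hold for every such state, so we need not assume uniqueness or stability.

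Threshold states do exist. For given occupations, Eq.~(\ref{eq:dye}) fixes $f$, and the right side of Eq.~(\ref{eq:mode}) minus the left defines a continuous vector field. Its $m$th component is non-negative when $n_m=0$, and its components sum to at most $P-\sum\kappa_mn_m$, so it points into a large simplex. A continuous one-parameter family of self-maps of a compact convex set has a connected set of fixed points spanning the parameter interval~\cite{Browder60}. Applied to a step along this field, projected back onto the simplex, this gives a connected family of steady states from the empty cavity up to any power. The upper bound below forces that family to cross threshold.

The simplest estimate of the threshold ignores the sum in Eq.~(\ref{eq:dye}). By Eq.~(\ref{eq:mode}), $n_0=\nu$ when $f_0$ equals $f_*=z_*/(1+z_*)$, where
\begin{equation}
z_*=\frac{\nu(A_0+\kappa_0)}{(\nu+1)E_0-\nu\kappa_0}.
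\end{equation}
The overlap of the pump with the ground mode is $a=G_0=2\sigma^2/(2\sigma^2+\ell^2)$, and we assume $f_*<a$ throughout. For weak excitation one then expects the critical power to be
\begin{equation}
P_0=\pi z_*(2\sigma^2+\ell^2).
\end{equation}
This estimate is not new: it is the approximation of Refs.~\cite{Keeling16,Vlaho19} evaluated for a centred Gaussian. We will show that whenever the ground mode is the one at threshold, the true critical power obeys
\begin{equation}
P_0\le P_C\le\frac{1+B}{1-z_*\ell^2/2\sigma^2}\,P_0,
\label{eq:main}
\end{equation}
where $B$ is an explicit mode sum, Eq.~(\ref{eq:B}). The upper bound holds whichever mode is at threshold.

The lower bound follows because cavity light can spread the dye excitation but cannot concentrate it. Precisely, for any pump, any steady state and any $c\ge0$,
\begin{equation}
\int(z-c)_+\,d^2r\le\int(p-c)_+\,d^2r,
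\label{eq:mix}
\end{equation}
where $y_+=\max(y,0)$. The proof adapts the level-set method used for elliptic equations~\cite{Talenti76}. Let $W_m=E_m(n_m+1)+A_mn_m$. Equation~(\ref{eq:mode}) reads $W_mf_m-A_mn_m=\kappa_mn_m$, so Eq.~(\ref{eq:dye}) becomes
\begin{equation}
p(1-f)-f=\sum_mu_m\left[W_m(f-f_m)+\kappa_mn_m\right].
\end{equation}
Multiply by $H(f)$, equal to $1/(1-f)$ where $z>c$ and zero elsewhere, and integrate. Since $H$ is non-decreasing,
\begin{multline*}
\int u_mH(f)(f-f_m)\,d^2r\\
=\int u_m[H(f)-H(f_m)](f-f_m)\,d^2r\ge0.
\end{multline*}
The loss terms are also non-negative. Hence $\int_{z>c}(p-z)\,d^2r\ge0$, and subtracting $c$ from both $p$ and $z$ gives Eq.~(\ref{eq:mix}).

Taking $c=0$ and $c=\max p$ shows that $\int z\,d^2r\le P$ and $z\le\max p$. Now let the pump be centred and radially decreasing, and let $c$ be its value on the edge of a centred disc $D$. Then
\begin{equation*}
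\int_Dz\,d^2r\le c|D|+\int(p-c)_+\,d^2r=\int_Dp\,d^2r.
\end{equation*}
Any non-negative, radially decreasing weight $\varrho$ is a superposition of such discs, so
\begin{equation}
\int\varrho\,z\,d^2r\le\int\varrho\,p\,d^2r.
\label{eq:weight}
\end{equation}
As $z$ is a convex function of $f$, Jensen's inequality gives $f_m/(1-f_m)\le z_m$. With $\varrho=u_0$ we obtain $z_*\le z_0\le aI$, which is $P_C\ge P_0$. For any mode, Eq.~(\ref{eq:mode}) also gives
\begin{equation}
A_mn_m\le E_m(n_m+1)z_m.
\label{eq:detail}
\end{equation}
Whichever mode is at threshold, therefore,
\begin{equation}
I\ge\max z\ge z_c\,\nu/(\nu+1).
\label{eq:any}
\end{equation}

Equation~(\ref{eq:mix}) also limits what can be gained by reshaping the pump. For all $z\ge0$ and $\lambda>0$ we have $u_0z/(1+z)-\lambda z\le(\sqrt{u_0}-\sqrt\lambda)_+^2$. Integrating, with $\lambda=(1-\sqrt{f_*})^2/\pi\ell^2$, shows that no pump of any shape or position brings the ground mode to threshold unless
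\begin{equation}
P\ge2\pi\ell^2\left[\frac{\sqrt{f_*}}{1-\sqrt{f_*}}+\ln\left(1-\sqrt{f_*}\right)\right].
\end{equation}

For the upper bound we compare $f$ with the largest multiple of the pump profile that fits beneath it, as in maximum-principle arguments~\cite{Protter}. Suppose that all $n_m\le\nu$, and let $\tau=\inf f/G$. Then $f_m\ge\tau G_m$, and $f_0\le f_*$ implies $\tau\le f_*/a<1$. Divide Eq.~(\ref{eq:dye}) by $G$, and use $f\le f/G$ on the left and $-A_m/G\le-A_m$ on the right. Following a sequence of points along which $f/G\to\tau$, we find
\begin{align}
I(1-\tau)&\le\tau+\sup_\rr\sum_mu_mQ_m,\label{eq:touch}\\
Q_m&=E_m\tau+n_m\left[(A_m+E_m)\tau-A_m\right].\nonumber
\end{align}
If the square bracket is positive, we use $n_m\le\nu$. Then $Q_m\le E_m\tau h_m(\tau)$ with
\begin{equation}
h_m(\tau)=1+\nu\left[1-\frac{A_m(1-\tau)}{E_m\tau}\right].
\label{eq:h1}
\end{equation}
Otherwise we need a lower bound on $n_m$. Equation~(\ref{eq:mode}) gives $n_m=E_mf_m/[\kappa_m+A_m-(A_m+E_m)f_m]$, which increases with $f_m$. Replacing $f_m$ by $\tau G_m$ yields the same inequality with
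\begin{equation}
h_m(\tau)=\frac{\kappa_m+A_m(1-G_m)}{\kappa_m+A_m-(A_m+E_m)\tau G_m}\le1.
\label{eq:h2}
\end{equation}
Both branches increase with $\tau$, and they meet at $h_m=1$. We may therefore evaluate $h_m$ at the largest allowed $\tau$, and define
\begin{equation}
B=\sup_\rr\sum_mu_m(\rr)E_m\,h_m(f_*/a).
\label{eq:B}
\end{equation}
With $t=f_*/(a-f_*)$, Eq.~(\ref{eq:touch}) now gives
\begin{equation}
I\le\frac{\tau}{1-\tau}(1+B)\le t\,(1+B).
\label{eq:upper}
\end{equation}
Since $2\pi\sigma^2t=P_0/(1-z_*\ell^2/2\sigma^2)$, this completes the proof of Eq.~(\ref{eq:main}).

It is useful to have a simpler estimate of $B$. Let $\Delta=\ln(t/z_c)$, which is small for low mirror loss, large $\nu$ and $\sigma\gg\ell$. The branch (\ref{eq:h1}) applies only when $\epsilon_m<\Delta$, and in both branches $h_m\le1+\nu(\Delta-\epsilon_m)_+$. Thus $B\le b$ if $\Delta\le0$. Otherwise we use $(\Delta-\epsilon)_+\le(e\Delta/2)\,e^{-2\epsilon/\Delta}$, Eq.~(\ref{eq:sum}) and $1/(1-e^{-y})\le1+1/y$ to obtain
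\begin{equation}
B\le b+e\,\bar w\,\nu\Delta\left(\frac1\Theta+\frac\Delta4\right),
\label{eq:Bsimple}
\end{equation}
where $\bar w$ is the largest value of $w$ on $0\le\epsilon\le\Delta$. Stimulated emission into all the higher modes costs nothing in this bound, because reabsorption compensates for it.

We can now test whether the model explains the measured exponent. The cavity of Ref.~\cite{Marelic15} had a mirror radius of curvature of 0.25~m, longitudinal mode number $q=8$ and cutoff 586~nm. With a refractive index of 1.43, these give $\ell^2\simeq42~\micron^2$, $\Theta\simeq120$ and $\sth\simeq70~\micron$. We take $\nu=\Theta$ and $z_c\le0.01$, as appropriate at this detuning. The smallest spot was 15~\micron, and condensation was always in the ground mode. Applying the upper bound at 15~\micron\ and the lower bound at 150~\micron, the mean exponent over that decade satisfies
\begin{equation}
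\log_{10}\frac{P_C(150~\micron)}{P_C(15~\micron)}\ge\log_{10}\frac{90}{1+B},
\end{equation}
provided $z_*\le0.1$, with $B$ evaluated for the small spot. An exponent of 1.6 or less requires $B>1.2$.

The coupling fitted to this experiment in Ref.~\cite{Keeling16} is $E_m\le2\times10^{-5}\ell^2$, so $\bar w\le4\times10^{-4}$ and, for a spectrum several $k_BT$ wide, $b<0.01$. Even if mirror loss is five times faster than absorption at the cutoff, $\Delta\le2$ and Eq.~(\ref{eq:Bsimple}) gives $B\le0.15$. The exponent is then at least 1.89. A much more generous estimate assigns one longitudinal order about $1/q$ of all the fluorescence, say $b=0.15$ and $\bar w=0.04$. For $\kappa_0\le0.3A_0$ we then have $\Delta\le0.36$ and $B\le0.62$, and the exponent is at least 1.74. In neither case do mode size, dye saturation and reabsorption together reproduce the measurement. We do not exclude strong coupling combined with poor thermalisation.

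Having bounded the effect of reabsorption, we now show that the bounds are attained at the two extremes of spot size. We take the thermodynamic limit $\nu=\Theta\to\infty$ at fixed $z_c$ and fixed $s=\sth^2/\sigma^2$, letting the highest retained $\epsilon_m$ diverge. The spectrum $w$ is fixed, continuous and positive, with $w\le Ce^{-\lambda\epsilon}$ for some $C,\lambda>0$. The loss $\kappa_m=\kappa$ is uniform, and the cavity is well thermalised in the sense that $\sqrt\Theta\,\kappa/A_0\to0$. No restriction is placed on $b$. Then every limiting value $\Phi$ of $P_C/(2\pi\sigma^2z_c)$ lies between 1 and $1+b$, and
\begin{equation}
\Phi=\begin{cases}(1+b)\,[1-O(\sigma/\sth)],&\sigma\ll\sth,\\[0.5ex]
1+O(\sth^2/\sigma^2),&\sigma\gg\sth.\end{cases}
\label{eq:ends}
\end{equation}
The reason is that light emitted into the cavity from a small spot is carried away, whereas inside a large spot it is returned to the dye. There are therefore two regimes with $P_C\propto\sigma^2$, whose prefactors differ by $1+b$. The crossover between them is set by the thermal cloud rather than the ground mode.

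To derive this, note first that $\Delta=o(\Theta^{-1/2})$, so the last term of Eq.~(\ref{eq:Bsimple}) vanishes. Equations~(\ref{eq:any}) and (\ref{eq:upper}) then give $1\le\Phi\le1+b$. We also have, uniformly in $\rr$,
\begin{equation}
b(\rr)\to\int_{r^2/2\sth^2}^\infty w(\epsilon)\,d\epsilon.
\label{eq:ldos}
\end{equation}
For exponential $w$ this is the limit of Eq.~(\ref{eq:sum}). The general case follows by approximating $we^{\lambda\epsilon/2}$ uniformly by a polynomial in $e^{-\epsilon}$, and bounding the remainder with Eq.~(\ref{eq:sum}). In particular $b\to\int_0^\infty w\,d\epsilon$.

For large spots, consider a window $\delta\le\epsilon_m\le1/\delta$, in which Eq.~(\ref{eq:h2}) eventually applies and $\kappa/A_m\to0$ uniformly. After division by $A_m$, the numerator of $h_m$ is controlled by
\begin{equation*}
1-G_m\le\int u_m\frac{r^2}{2\sigma^2}\,d^2r=\frac s2\left(\epsilon_m+\frac1\Theta\right),
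\end{equation*}
and the denominator is at least $(1-e^{-\epsilon_m})/(1+z_c)-o(1)$. Since $\epsilon/(1-e^{-\epsilon})\le1+\epsilon$, we have $h_m\le(1+z_c)(1+\epsilon_m)s/2+o(1)$. Outside the window we use $h_m\le1+\nu(\Delta-\epsilon_m)_+$, and the limiting contribution to $B$ vanishes as $\delta\to0$. Hence
\begin{equation}
\Phi\le1+\frac s2(1+z_c)\int_0^\infty(1+\epsilon)\,w(\epsilon)\,d\epsilon,
\end{equation}
which is the second line of Eq.~(\ref{eq:ends}).

For small spots, let $z$ take its maximum value $M$ at $\rr_*$. Dividing Eq.~(\ref{eq:dye}) by $1-f$ and using Eq.~(\ref{eq:detail}),
\begin{align}
p(\rr_*)&\ge M+\sum_mu_m(\rr_*)E_m(n_m+1)(M-z_m)\nonumber\\
&\ge M[1+b(\rr_*)]-\sum_mu_m(\rr_*)E_mz_m.
\label{eq:peak}
\end{align}
The stimulated terms could be dropped because $z_m\le M$. The first line also gives $G(\rr_*)\ge M/I\ge1/(1+b)-o(1)$, so $r_*=O(\sigma)$. By Eq.~(\ref{eq:ldos}), $b(\rr_*)=b-O(\sigma^2/\sth^2)$ in the limit.

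The remaining sum is the light returned to the spot. To estimate it, put $\eta=e^{-\lambda/\Theta}$ and $\omega=\sqrt\eta\,e^{{\rm i}\theta}$, and let angle brackets denote uniform averages over angles. Parseval's identity gives
\begin{equation*}
\sum_i\eta^i\psi_i^2(x)\psi_i^2(x')=\left\langle|K_\omega(x,x')|^2\right\rangle.
\end{equation*}
By Eq.~(\ref{eq:mehler}), $|K_\omega|^2$ is a Gaussian in $x'$, of total weight $\sum_i\eta^i\psi_i^2(x)$ and variance
\begin{equation*}
\frac{\ell^2|1-\omega^2|^2}{2(1-\eta^2)}\ge v\sin^2\theta,\qquad v=\frac{\ell^2}{\sinh(\lambda/\Theta)}.
\end{equation*}
We know that $z\le I$ and $\int z\,d^2r\le2\pi\sigma^2I$. The overlap of $z$ with a normalised product of two such Gaussians is therefore at most $I\min(1,Y)\le I\sqrt Y$, where $Y=\sigma^2/(v|\sin\theta\sin\theta'|)$. Since $\langle|\sin\theta|^{-1/2}\rangle^2<3$,
\begin{equation}
\sum_me^{-\lambda\epsilon_m}u_mz_m\le\frac{3I\sigma}{\sqrt v}\sum_me^{-\lambda\epsilon_m}u_m.
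\end{equation}
As $v/\sth^2\to1/\lambda$, the last sum in Eq.~(\ref{eq:peak}) is asymptotically at most $3CI\sigma/(\sqrt\lambda\,\sth)$. With $p(\rr_*)\le I$ and Eq.~(\ref{eq:any}), this proves the first line of Eq.~(\ref{eq:ends}).

The second measure of threshold is the total photon number $N_C$, whose equilibrium value is $\pi^2\Theta^2/6$. We take the same limit, but now also let $z_c\to0$ and scale $w$ down so that $b\sqrt\Theta\to0$. For the coupling of Ref.~\cite{Keeling16}, $b\sqrt\Theta$ is below about 0.1. The result, for every spot size, is
\begin{equation}
\frac{N_C}{\Theta^2}\to\sum_{k=1}^\infty\left\langle\frac1{k+s\sum_{l=1}^k\sin^2\theta_l}\right\rangle^2,
\label{eq:Nc}
\end{equation}
with the $k$ angles averaged independently. The $k$th average is a Green function of the $k$-dimensional cubic lattice.

To see this, observe that Eqs.~(\ref{eq:any}), (\ref{eq:upper}) and (\ref{eq:Bsimple}) now give $|\ln(I/z_c)|\le\gamma$, for some $\gamma=o(\Theta^{-1/2})$, and $\tau/z_c\to1$. Since $f\ge\tau G$ and $\int f\,d^2r\le2\pi\sigma^2I$, it follows that $\int|f-z_cG|\,d^2r=o(z_c\sigma^2)$. Equation~(\ref{eq:sum}) converts this to
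\begin{equation}
\sum_me^{-\epsilon_m}\left|f_m/z_c-G_m\right|=o(\Theta^2).
\label{eq:L1}
\end{equation}
The occupations are $n_m=g_m/(1-g_m)$, where
\begin{equation}
g_m=\frac{e^{-\epsilon_m}f_m/z_c}{1-f_m+\kappa/A_m}\le e^{\gamma-\epsilon_m}.
\label{eq:g}
\end{equation}
In the window $\delta\le\epsilon_m\le1/\delta$, $g_m$ stays away from 1. By Eq.~(\ref{eq:L1}) we may replace it there by $e^{-\epsilon_m}G_m$, with a total error $o(\Theta^2)$.

The other modes are negligible. Those above the window hold $O(\Theta^2e^{-1/\delta}/\delta)$ photons. At most $(2\gamma\Theta+1)^2$ modes have $\epsilon_m\le2\gamma$, and with at most $\Theta$ photons each they hold $o(\Theta^2)$. The rest have $n_m\le2/\epsilon_m$ and hold at most $4\delta\Theta^2$. We let $\delta\to0$ at the end.

The overlap $G_m$ is a product of two one-dimensional factors. Integrating $K_\omega(x,x)$ against $e^{-x^2/2\sigma^2}$ gives their generating function,
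\begin{equation*}
\sqrt{\frac a{(1-\omega)[1-(2a-1)\omega]}}=\left\langle\frac{\sqrt a}{1-\omega[1-2(1-a)\sin^2\theta]}\right\rangle.
\end{equation*}
The factor for index $i=\Theta\xi$ is thus $\sqrt a\,\langle[1-2(1-a)\sin^2\theta]^i\rangle$, which tends to $\langle e^{-s\xi\sin^2\theta}\rangle$ uniformly for bounded $\xi$. Expanding $g/(1-g)$ as a geometric series,
\begin{equation*}
\frac{N_C}{\Theta^2}\to\sum_{k=1}^\infty\left[\int_0^\infty e^{-k\xi}\left\langle e^{-s\xi\sin^2\theta}\right\rangle^kd\xi\right]^2.
\end{equation*}
Giving each of the $k$ factors its own angle and integrating over $\xi$ yields Eq.~(\ref{eq:Nc}).

Every term of Eq.~(\ref{eq:Nc}) increases with spot size. The first is $1/(1+s)$, and by convexity of $1/y$ the $k$th is at most $1/[k^2(1+s)]$. In this limit, therefore,
\begin{equation}
\frac{\sigma^2}{\sigma^2+\sth^2}\le\frac{N_C}{\Theta^2}\le\frac{\pi^2}6\,\frac{\sigma^2}{\sigma^2+\sth^2}.
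\end{equation}
The equilibrium value is recovered as $s\to0$. For large $s$, each average with $k\ge2$ is $O(s^{-1}\ln s)$, so the first term dominates and $N_C\simeq\Theta^2\sigma^2/\sth^2$. The faster-than-linear decrease inferred in Ref.~\cite{Marelic15} is thus predicted to be quadratic. For their smallest spot, the formula gives less than a twentieth of the equilibrium number.

Part of this conclusion survives at any fixed $b$. Equations~(\ref{eq:detail}) and (\ref{eq:weight}), with the weight (\ref{eq:sum}) at $\lambda=1$, show that in the thermodynamic limit $\sum g_m/\Theta^2\le(1+b)/(1+s)$. Equations~(\ref{eq:any}) and (\ref{eq:upper}) give $\tau/z_c\ge1/(1+b+z_c)-o(1)$, and hence $\sum g_m/\Theta^2\ge1/[(1+b+z_c)(1+s)]$. The sum $\sum n_m/(n_m+1)$, which can be found from a mode-resolved spectrum, therefore scales with spot area however strong the reabsorption. We have not proved the same for $N_C$ itself, since at fixed $b$ our bounds do not control the most highly occupied modes well enough.

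In conclusion, we have bounded the condensation threshold of the two-dimensional rate equations from both sides, with reabsorption and stimulated emission included to all orders. In a large, well-thermalised cavity the critical intensity falls by a factor $1+b$ from small to large spots, which offers a way to measure how much fluorescence the cavity captures. For weak capture the critical photon number is given by Eq.~(\ref{eq:Nc}). The exponent 1.5 remains unexplained, but with the published coupling it cannot come from this model with a centred Gaussian pump. The model omits coherence between modes and thermal lensing. It is also possible that the efficiency with which pump light enters the cavity depends on spot size, as Keeling and Kirton suggested for the low-power data~\cite{Keeling16}. The critical photon number does not depend on that efficiency, so measuring it against spot size would test the model without any calibration of the pump power.

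\end{document}
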